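# Gaussian mean width of random convex sets with up to exp(cn/log n) points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez and Prochno found the order of the expected mean width of a family of random convex sets generated by $N\le e^{\sqrt n}$ isotropic log-concave vectors in $\mathbb R^n$. We prove their formula for $N\le e^{n/\log n}$, show that this range is optimal, and give sharp bounds for every $N$. For $\log N\le \alpha n/\log n$ with $\alpha<1/8$, the expected mean width equals its Gaussian value up to a factor $1+o(1)$. This fails for every $\alpha>1/4$.

## 1. Introduction

Throughout, $n\ge2$, $\mu$ is an isotropic log-concave probability measure on $\mathbb R^n$, and $X,X_1,X_2,\dots$ are independent with law $\mu$. The $g_i$ are independent standard Gaussian variables, and $G$ is a standard Gaussian vector in $\mathbb R^n$. We write $\sigma$ for the uniform probability on $S^{n-1}$ and $w(K)=\int h_K\,d\sigma$. The positive constants $c,C$, and those implicit in $\approx$, are absolute. Constants $c_\alpha,C_\alpha$ depend only on $\alpha$.

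For $1\le \ell\le N$ and $q\ge1$, define the random convex set $K_{N,\ell,q}$ by
$$h_{K_{N,\ell,q}}(\theta)=\Big(\frac1\ell\sum_{k=1}^{\ell}\operatorname*{k-max}_{i\le N}|\langle X_i,\theta\rangle|^q\Big)^{1/q},$$
where k-max is the $k$-th largest value. Thus $K_{N,1,1}=\operatorname{conv}\{\pm X_i\}$. Put
$$p(N,\ell,q)=\min\{\max\{q,\log(eN/\ell)\},\ \log(eN)\}.$$
The main theorem of Alonso-Gutiérrez and Prochno [AP] states that
$$\mathbb E\,w(K_{N,\ell,q})\approx\sqrt{p(N,\ell,q)}\tag{1}$$
when $n\le N\le e^{\sqrt n}$.

### Previous results

The problem is governed by the centroid bodies $Z_p$, defined by $h_{Z_p}(\theta)=\|\langle X,\theta\rangle\|_p$ (see Lemma 8).

- Paouris [Pa] proved $w(Z_p)\approx\sqrt p$ for $p\le\sqrt n$.
- E. Milman [Mi] proved $w(Z_p)\le C\log(1+p)\max\{\sqrt p,\ p\log(1+p)/\sqrt n\}$. This led to the bound $\mathbb E\,w(K_{N,1,1})\le C\sqrt{\log N}(\log\log N)^2$ for $e^{\sqrt n}\le N\le e^n$ [GHT].
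- In 2026, Bizeul [Bi] proved the optimal bound $C\sqrt{n\log n}$ for the mean width of isotropic convex bodies. Giannopoulos, Pafis and Tziotziou [GPT, §3.3] deduced
$$w(Z_p)\le C\sqrt{p\log(ep)},\qquad 1\le p\le n.\tag{2}$$
- Letwin and Mikulincer [LM] obtained the order $\sqrt p$ for the $(-p)$-th moment of $h_{Z_p}$ when $p\le cn$. This controls a set of directions of measure $e^{-Cp}$, but not typical directions.
- The lower bound $w(Z_p)\ge c\sqrt p$ for $p\le n$ follows from the slicing theorem of Klartag and Lehec [KL1].

To my knowledge, for $p=n^\gamma$ with $1/2<\gamma<1$, the best previous upper bound is (2), which leaves a gap of $\sqrt{\log n}$. Gaussian asymptotics with constant $1+o(1)$ were available for $\log N\le n^c$, through the central limit theorem for convex bodies [EK].

### New results

**Theorem 1.** *For all $N\ge\ell\ge1$ and $q\ge1$, with $p=p(N,\ell,q)$,*
$$c\sqrt{\min\{p,n\}}\ \le\ \mathbb E\,w(K_{N,\ell,q})\ \le\ C\Big(\sqrt p+p\sqrt{\frac{\log n}{n}}\Big).$$
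*The same bounds hold for $w(Z_p)$ for every $p\ge1$. For all parameters and up to constants, the lower bound is attained by the uniform measure on a Euclidean ball, and the upper bound by a product of centered exponential laws.*

*In particular, (1) holds for all $N\le e^{n/\log n}$. It fails in general when $\log N/(n/\log n)\to\infty$.*

The new part is the upper bound. It implies (2), and it removes the logarithm from (2) in the largest possible range. In a range of the same order, much more is true.

**Theorem 2.** *(a) Let $0<\alpha<1/8$ and $1\le N\le\exp(\alpha n/\log n)$. Then*
$$\int_{S^{n-1}}\sup_{\|\cdot\|}\left|\frac{\mathbb E\|(\langle X_i,\theta\rangle)_{i\le N}\|}{\mathbb E\|(g_i)_{i\le N}\|}-1\right|d\sigma(\theta)\le C_\alpha\Big(\frac{\log(eN)}n\Big)^{c},$$
*where the supremum is over all norms on $\mathbb R^N$. In particular, as $n\to\infty$, uniformly in $\mu,N,\ell,q$,*
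$$\mathbb E\,w(K_{N,\ell,q})=(1+o(1))\ \mathbb E\Big(\frac1\ell\sum_{k=1}^\ell\operatorname*{k-max}_{i\le N}|g_i|^q\Big)^{1/q}.\tag{3}$$

*(b) Let $\alpha>1/4$ and $N=\lfloor\exp(\alpha n/\log n)\rfloor$. For the product of centered exponential laws,*
$$\liminf_{n\to\infty}\frac{\mathbb E\,w(K_{N,1,1})}{\mathbb E\max_{i\le N}|g_i|}\ge\sqrt\alpha+\frac1{4\sqrt\alpha}>1 .$$

I do not determine the critical constant within $[1/8,1/4]$.

Both theorems come from an estimate for the Cramér transform. Let $\Lambda(y)=\log\mathbb Ee^{\langle y,X\rangle}$, let $\Lambda^*$ be its Legendre transform, and put
$$\mathcal B_p=\{\Lambda^*\le p\},\qquad h_p=h_{\mathcal B_p},\qquad \varepsilon(t)=\sqrt{t\log(1/t)}.$$

**Theorem 3.** *Let $0<\alpha<1/8$ and $n\ge n_0(\alpha)$.*

*(a) For all $p>0$ and $0<t\le2\alpha/\log n$,*
$$\sqrt t\ \mathbb Eh_p(G)\le(1+C_\alpha\varepsilon(t))\,(p+tn/2).$$

*(b) For $1\le p\le\alpha n/\log n$,*
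$$\int_{S^{n-1}}\Big|\frac{h_p(\theta)}{\sqrt{2p}}-1\Big|\,d\sigma(\theta)\le C_\alpha\,\varepsilon(2p/n).$$

**Method.** We run Eldan's stochastic localization [E] for a time $t$ of order at most $1/\log n$, and compare a martingale with Brownian motion, as in [EL] and [BK]. The martingale we use is $y_s-sa_s$, where $y_s$ is the tilt and $a_s$ the barycenter. The main new step is Lemma 5, a deterministic bound for $h_p(y_s-sa_s)$ that comes from Talagrand's transport inequality. Its dimensional term is $tn/2$, which allows us to take $t$ of order $p/n$.

## 2. Known tools

We write $D(\cdot|\cdot)$ for relative entropy.

**(T1) Third moments** (Letwin [Le, Theorem 1.2 and the proof of Theorem 1.1]; see also [CK] and [Bi, Appendix A]). Every isotropic log-concave vector $Y$ satisfies
$$\|\mathbb E\langle Y,u\rangle Y\otimes Y\|_{HS}^2\le8|u|^2\quad\text{for all }u.$$

**(T2) Slicing** [KL1]. A log-concave probability density on $\mathbb R^k$ with covariance $\Sigma$ is bounded by $C^k(\det\Sigma)^{-1/2}$. Together with the volume estimate for $Z_p$ (see [GHT, Theorem 2.2]) and Urysohn's inequality, this gives $w(Z_p)\ge c\sqrt p$ for $1\le p\le n$.

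**(T3) Talagrand's inequality** [Ta, BL]. If the probability measure $\rho$ has density $e^{-s|x|^2/2}$ times a log-concave function, then $D(\nu|\rho)\ge\frac s2W_2^2(\nu,\rho)$ for every probability measure $\nu$.

**(T4) Martingale comparison** [EL]. Let $M$ be a continuous martingale in $\mathbb R^n$ with $M_0=0$, whose quadratic variation satisfies $[M]_t\preceq b^2I$ almost surely. Then $\mathbb Eh(M_t)\le\mathbb Eh(bG)$ for every convex $h\geq 0$.

**(T5) Moment comparison** [BGVV]. A real log-concave variable $Y$ satisfies $\|Y\|_{r'}\le C(r'/r)\|Y\|_r$ for $1\le r\le r'$.

**(T6) Pointwise central limit theorem** [EK]. There is an absolute $c_0\in(0,1)$ with the following property. For $\theta$ outside a set of measure $C\exp(-n^{c_0})$, the ratio of the density of $\langle X,\theta\rangle$ to the standard Gaussian density is $1+O(n^{-c_0})$ on $[-n^{c_0},n^{c_0}]$.

We also use the following standard facts. The set $\{\Lambda<\infty\}$ is open, since finite log-concave measures have exponential moments. Hence $\nabla\Lambda$ is a diffeomorphism of this set onto the interior of $\operatorname{supp}\mu$ [BN, Chapter 9]. If $\nu$ has barycenter $z$, then
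$$\Lambda^*(z)\le D(\nu|\mu),\tag{4}$$
with equality for exponential tilts of $\mu$.

Since $\Lambda^*$ is convex and vanishes at $0$, we have $0\le h_{p'}\le(p'/p)h_p$ for $p'\ge p$. Finally, (T5) gives $\Lambda(c\theta)\le1$ on $S^{n-1}$. So $h_p$ is finite, and it is $Cp$-Lipschitz for $p\ge1$.

## 3. A deterministic inequality

We first represent points of $\mathcal B_p$ as barycenters of measures with controlled covariance. The proof of (i) is a self-concordance argument, in the spirit of [BE].

**Lemma 4.** *Let $z\in\mathcal B_p$ and $0<t\le1/2$. There is a log-concave probability measure $\eta$ with barycenter $(1-t)z$ and $D(\eta|\mu)\le p$, whose covariance eigenvalues $v_1^2\ge\dots\ge v_n^2$, with $v_i>0$, satisfy*
$$\text{(i)}\ \ \sum_i\log^2v_i\le2p\log(1/t),\qquad\text{(ii)}\ \ v_k\le C_0(1+p/k)\quad(1\le k\le n),$$
*where $C_0\ge1$ is absolute.*

*Proof.* We have $z\in\operatorname{supp}\mu$, so $rz$ is an interior point of the support for $0\le r<1$. Let $\eta_r$ be the exponential tilt of $\mu$ with barycenter $rz$. Denote its parameter by $y(r)=\nabla\Lambda^*(rz)$ and its covariance by $\Sigma(r)$. Take $\eta=\eta_{1-t}$. Then $D(\eta|\mu)=\Lambda^*((1-t)z)\le p$.

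(i) Put $\phi(r)=\Lambda^*(rz)$. Then $y'=\Sigma^{-1}z$ and $\phi''=|\Sigma^{-1/2}z|^2$. Since $\phi(0)=\phi'(0)=0$ and $\phi\le p$ on $[0,1)$, Taylor's formula gives $\int_0^1(1-r)\phi''(r)\,dr\le p$.

If $V\sim\eta_r$, then $Y=\Sigma^{-1/2}(V-rz)$ is isotropic and log-concave, and
$$\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}=\mathbb E\langle Y,\Sigma^{-1/2}z\rangle Y\otimes Y.$$
By (T1),
$$\frac d{dr}\|\log\Sigma\|_{HS}^2=2\operatorname{tr}\big(\log\Sigma\cdot\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}\big)\le2\|\log\Sigma\|_{HS}\sqrt{8\phi''}.$$
As $\Sigma(0)=I$, integration and Cauchy–Schwarz give
$$\|\log\Sigma(1-t)\|_{HS}\le\int_0^{1-t}\sqrt{8\phi''}\,dr\le\sqrt{8p\log(1/t)}.$$
This is (i).

(ii) Let $f$ and $\tilde f$ be the marginal densities of $\mu$ and $\eta$ on the span of the top $k$ eigenvectors. Put $H=-\int\tilde f\log\tilde f$. By (T2), $H\ge k\log v_k-Ck$. Relative entropy decreases under projection, so $\int\tilde f\log(1/f)\le H+p$.

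Let $0<b\le1/2$. Integrate $f(bx+(1-b)x_0)\ge f(x)^bf(x_0)^{1-b}$ in $x$ and optimize in $x_0$. This gives $\int f^b\le b^{-k}\|f\|_\infty^{b-1}$. Also $\|f\|_\infty\ge(2\pi e)^{-k/2}$, because the Gaussian maximizes entropy among isotropic laws. Gibbs' inequality now yields
$$H\le b\int\tilde f\log(1/f)+\log\int f^b\le b(H+p)+k\log(1/b)+Ck.$$
Choose $b=k/(2(k+p))$. Since $b\log(1/b)\le1-b$, we get $H\le k\log(1+p/k)+Ck$. Comparing the two bounds on $H$ proves (ii). ∎

For $s>0$ and $y\in\mathbb R^n$, define
$$\Lambda_s(y)=\log\int e^{\langle y,x\rangle-s|x|^2/2}d\mu(x),\qquad d\mu_{s,y}=e^{\langle y,x\rangle-s|x|^2/2-\Lambda_s(y)}\,d\mu .$$

**Lemma 5.** *Let $0<s\le t\le1/2$ and $L\ge1$. Suppose that $\mu_{s,y}$ has barycenter $a$ and covariance $A\preceq LI$. Then for every $p>0$,*
$$(1-t)\,h_p(y-sa)\le\Lambda_s(y)+(1+CL\varepsilon(t))(p+tn/2).$$

*Proof.* Write $\rho=\mu_{s,y}$ and $\xi=y-sa$.

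*Step 1: transport.* Let $\nu$ have barycenter $x_\nu$, finite covariance $\Sigma_\nu$, and $D(\nu|\mu)<\infty$. Then
$$D(\nu|\rho)=D(\nu|\mu)-\langle y,x_\nu\rangle+\tfrac s2\big(|x_\nu|^2+\operatorname{tr}\Sigma_\nu\big)+\Lambda_s(y).$$
Let $M$ be a positive definite matrix. Apply $2\langle u,v\rangle\le\langle Mu,u\rangle+\langle M^{-1}v,v\rangle$ to the centered vectors of any coupling of $\rho$ and $\nu$. This gives
$$W_2^2(\nu,\rho)\ge|x_\nu-a|^2+\operatorname{tr}A+\operatorname{tr}\Sigma_\nu-\operatorname{tr}(MA)-\operatorname{tr}(M^{-1}\Sigma_\nu).$$
Insert both formulas in (T3). The terms $|x_\nu|^2$ and $\operatorname{tr}\Sigma_\nu$ cancel. Dropping the term $-s|a|^2/2$, we obtain
$$\langle\xi,x_\nu\rangle\le D(\nu|\mu)+\Lambda_s(y)+\tfrac s2\operatorname{tr}((M-I)A)+\tfrac s2\operatorname{tr}(M^{-1}\Sigma_\nu).\tag{5}$$

*Step 2: reducing the largest variances.* Fix $z\in\mathcal B_p$, take $\eta$ from Lemma 4, and let $V\sim\eta$. Work in an eigenbasis of the covariance of $\eta$, and set
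$$m_i=\min\{\max\{v_i,1\},1/t\},\qquad M=\operatorname{diag}(m_i),\qquad J=\{i:v_i>1/t\}.$$
With the $g_i$ independent of $V$, consider the observation
$$O=\big((t^2-v_i^{-2})^{1/2}V_i+g_i\big)_{i\in J},$$
and let $\eta_O$ be the conditional law of $V$ given $O$.

We have $\operatorname{Var}O_i=t^2v_i^2$. By the Gaussian entropy bound, the mutual information of $V$ and $O$ is at most $\sum_{i\in J}\log(tv_i)$. By the chain rule,
$$\mathbb ED(\eta_O|\mu)\le p+\sum_{i\in J}\log(tv_i).$$
For $i\in J$, the best affine predictor of $V_i$ from $O_i$ has mean square error $t^{-2}=m_i^2$. For $i\notin J$ we have $v_i\le m_i$. So $\mathbb E\operatorname{Var}(V_i|O)\le m_i^2$ for all $i$, and hence $\mathbb E\operatorname{tr}(M^{-1}\Sigma_{\eta_O})\le\operatorname{tr}M$.

Apply (5) to $\nu=\eta_O$ and average over $O$. Using $M\succeq I$, $A\preceq LI$ and $s\le t$, we get
$$(1-t)\langle\xi,z\rangle\le\Lambda_s(y)+p+\frac{tn}2+LR,\qquad R=t\sum_i(m_i-1)+\sum_{i\in J}\log(tv_i).$$

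*Step 3: the remainder.* With $k(r)=\#\{i:v_i>r\}$,
$$R=\int_1^\infty\min\{t,1/r\}\,k(r)\,dr.$$
By Lemma 4(i), the integral over $[1,2C_0]$ is at most
$$2C_0t\int_1^\infty\frac{k(r)}r\,dr=2C_0t\sum_i\log_+v_i\le Ct\sqrt{np\log(1/t)}=C\varepsilon(t)\sqrt{p\cdot tn}.$$
By Lemma 4(ii), $k(r)\le2C_0p/r$ for $r\ge2C_0$. The rest of the integral is therefore at most $Cpt\log(e/t)\le C\varepsilon(t)p$.

Thus $R\le C\varepsilon(t)(p+tn/2)$. Taking the supremum over $z\in\mathcal B_p$ finishes the proof. ∎

## 4. Proof of Theorem 3

We recall stochastic localization ([E]; see [KL2] for this form). There are a Brownian motion $W$ and an adapted process $y_s$ with $y_0=0$ and $dy_s=a_s\,ds+dW_s$. Here $a_s$ and $A_s$ are the barycenter and covariance of $\mu_s=\mu_{s,y_s}$, with $\mu_0=\mu$ and $\Lambda_0=\Lambda$. These processes are continuous and satisfy
$$da_s=A_s\,dW_s,\qquad dA_s=\sum_kH^k_s\,dW^k_s-A_s^2\,ds,\qquad d\big[\Lambda_s(y_s)\big]=\langle a_s,dW_s\rangle+\tfrac12|a_s|^2ds,\tag{6}$$
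where $H^k_s=\int(x-a_s)_k\,(x-a_s)^{\otimes2}d\mu_s$.

Let $\tau_L=\inf\{s:\|A_s\|_{op}\ge L\}$. Bounding $\tau_L$ through a trace potential goes back to [E]. We choose a potential that gives an explicit constant.

**Lemma 6.** *For $L>1$ and $0<t\le t_0(L)$,*
$$\mathbb P(\tau_L\le t)\le n\exp\Big(-\frac{(1-L^{-1/2})^2}{4t}\Big).$$

*Proof.* Let $\beta=(1-L^{-1/2})/(2t)$ and $f(\lambda)=\exp(-\beta\lambda^{-1/2})$. By induction, $f^{(j)}(\lambda)=\lambda^{-j}P_j(\beta\lambda^{-1/2})f(\lambda)$, where $P_j$ is a fixed polynomial with positive leading coefficient. For $t\le t_0(L)$, the first four derivatives of $f$ are therefore positive on $(0,L]$. Direct differentiation gives $\lambda^3f''(\lambda)\le\beta^2f(\lambda)/4$.

Fix $s<\tau_L$. Let $\lambda_i$ be the eigenvalues of $A_s$. Let $T_{ijk}$ be the third moments, in the eigenbasis, of $A_s^{-1/2}(x-a_s)$ under $\mu_s$. By Itô's formula, the drift of $\operatorname{tr}f(A_s)$ is
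$$-\sum_i\lambda_i^2f'(\lambda_i)+\frac12\sum_{i,j,k}T_{ijk}^2\lambda_i\lambda_j\lambda_k\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j},$$
where the quotient means $f''(\lambda_i)$ if $\lambda_i=\lambda_j$.

The first term is negative. Since $f''$ is convex, the quotient is at most $(f''(\lambda_i)+f''(\lambda_j))/2$. By the symmetry of $T$, we may replace this average by the average over $i,j,k$. As $f''$ is positive and increasing, the AM–GM inequality and Chebyshev's sum inequality give
$$\lambda_i\lambda_j\lambda_k\big(f''(\lambda_i)+f''(\lambda_j)+f''(\lambda_k)\big)\le\lambda_i^3f''(\lambda_i)+\lambda_j^3f''(\lambda_j)+\lambda_k^3f''(\lambda_k).$$
By (T1), the drift is therefore at most
$$\frac12\sum_i\lambda_i^3f''(\lambda_i)\sum_{j,k}T_{ijk}^2\le\beta^2\operatorname{tr}f(A_s).$$
So $e^{-\beta^2s}\operatorname{tr}f(A_s)$, stopped at $\tau_L$, is a nonnegative supermartingale. Hence $\mathbb P(\tau_L\le t)\le ne^{\beta^2t}f(1)/f(L)$, which is the claim. ∎

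Fix $\alpha<1/8$ and choose $L=L(\alpha)>1$ with $(1-L^{-1/2})^2>8\alpha$. Let $t\le2\alpha/\log n$, so that $n\le e^{2\alpha/t}$. Put $\tau=\min\{t,\tau_L\}>0$. For $n\ge n_0(\alpha)$, Lemma 6 and (6) give
$$\mathbb P(\tau<t)\le e^{-c_\alpha/t}\le C_\alpha t,\qquad\mathbb E|a_{s\wedge\tau}|^2\le L^2sn,\qquad\mathbb E\int_0^\tau|a_s|^2ds\le L^2t^2n.\tag{7}$$

**Proof of (a).** By (6), the process $\xi_s=y_s-sa_s$ satisfies $d\xi_s=(I-sA_s)\,dW_s$. Thus
$$W_t=\xi_\tau+\int_0^\tau sA_s\,dW_s+(W_t-W_\tau).$$
The integral has quadratic variation at most $L^2t^3I$. By (T4), its expected $h_p$-value is at most $Lt\,\mathbb Eh_p(W_t)$. By the strong Markov property,
$$\mathbb Eh_p(W_t-W_\tau)\le\mathbb P(\tau<t)\,\mathbb Eh_p(W_t).$$
Subadditivity of $h_p$ therefore gives
$$(1-C_\alpha t)\,\mathbb Eh_p(W_t)\le\mathbb Eh_p(\xi_\tau).$$

Apply Lemma 5 pathwise, with $s=\tau$ and $y=y_\tau$. By (6) and (7), $\mathbb E\Lambda_\tau(y_\tau)\le L^2t^2n$. Hence
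$$(1-t)\,\mathbb Eh_p(\xi_\tau)\le L^2t^2n+(1+CL\varepsilon(t))(p+tn/2).$$
For large $n$, the time $t$ is small and $t\le\varepsilon(t)$. The last two displays then prove (a).

**Proof of (b).** Take $t=2p/n$, and note that $n^{-1/2}\le\sqrt t$. Before time $\tau$, (T1) gives $\sum_k\|H^k_s\|_{HS}^2\le8L^3n$. So by (6),
$$\mathbb E\|A_{s\wedge\tau}-I\|_{HS}^2\le C_\alpha tn\qquad(s\le t).\tag{8}$$
We have
$$a_\tau-W_\tau=\int_0^\tau(A_s-I)\,dW_s,\qquad y_\tau-W_\tau=\int_0^\tau a_s\,ds,\qquad \mathbb E|W_t-W_\tau|^2\le tn\,\mathbb P(\tau<t).$$
By (7) and (8), it follows that
$$\mathbb E|a_\tau-W_t|^2+\mathbb E|y_\tau-W_t|^2\le C_\alpha tp.\tag{9}$$
Moreover,
$$\mathbb E\big||W_t|^2-2p\big|+\mathbb E|\Lambda_\tau(y_\tau)|\le C_\alpha(t\sqrt n+t^2n)\le C_\alpha\sqrt t\,p.\tag{10}$$

Now consider
$$D_\tau:=D(\mu_\tau|\mu)=\langle y_\tau,a_\tau\rangle-\tfrac\tau2\operatorname{tr}A_\tau-\tfrac\tau2|a_\tau|^2-\Lambda_\tau(y_\tau).$$
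By (7)–(10), the four terms equal $2p$, $-p$, $0$ and $0$, up to errors of $L^1$-norm at most $C_\alpha\sqrt t\,p$. So $\mathbb E|D_\tau-p|\le C_\alpha\sqrt t\,p$.

Put $b=p/\max\{p,D_\tau\}$. Then $0\le1-b\le|D_\tau-p|/p$, and $ba_\tau\in\mathcal B_p$ by (4) and convexity. Therefore
$$h_p(W_t)\ge b\langle a_\tau,W_t\rangle\ge2pb-\big||W_t|^2-2p\big|-|a_\tau-W_t||W_t|.$$
Taking expectations gives $\mathbb Eh_p(W_t)\ge2p(1-C_\alpha\sqrt t)$. Part (a) gives $\mathbb Eh_p(W_t)\le2p(1+C_\alpha\varepsilon(t))$.

Since $\mathbb Eh_p(W_t)=\sqrt t\,\mathbb E|G|\,w(\mathcal B_p)$ and $\mathbb E|G|=\sqrt n(1+O(1/n))$, we conclude that
$$|w(\mathcal B_p)-\sqrt{2p}|\le C_\alpha\varepsilon(t)\sqrt p.$$
Finally, $h_p$ is $Cp$-Lipschitz, so the Poincaré inequality on the sphere gives $\operatorname{Var}_\sigma h_p\le Cp^2/n\le Ctp$. This proves (b). ∎

## 5. Proof of Theorem 1

The next two lemmas are one-dimensional and of a known type; compare [LW], [BC] and [AP]. We include proofs of the forms we need.

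Fix $\theta\in S^{n-1}$ and put $Y=\langle X,\theta\rangle$. For $u>0$, define $Q_\theta(u)$ by
$$\mathbb P(Y\ge Q_\theta(u))=e^{-u}.$$
The tail function of $Y$ is log-concave, so $Q_\theta$ is concave and strictly increasing.

**Lemma 7.** *For $u>0$, $Q_\theta(u)\le h_u(\theta)$. For $u>1$, $Q_\theta(u)\ge h_{u-1-\log u}(\theta)$.*

*Proof.* For the first claim, apply (4) to $\mu$ conditioned on $\{Y\ge Q_\theta(u)\}$.

For the second, let $d>0$ be a supergradient of $Q_\theta$ at $u$. If $E$ is a standard exponential variable, then $Y$ has the law of $Q_\theta(E)$, and $Q_\theta(E)\le Q_\theta(u)+d(E-u)$. With $\lambda=(1-1/u)/d$, this gives
$$\Lambda(\lambda\theta)\le\lambda Q_\theta(u)-(u-1-\log u).$$
Now use $\lambda\langle z,\theta\rangle\le\Lambda^*(z)+\Lambda(\lambda\theta)$. ∎

**Lemma 8.** *For every $p\ge1$, $\|Y\|_p\le C(h_p(\theta)+h_p(-\theta))$. For $p=p(N,\ell,q)$, $\ \mathbb Eh_{K_{N,\ell,q}}(\theta)\approx\|Y\|_p$.*

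*Proof.* The Paley–Zygmund inequality and (T5) give $\mathbb P(|Y|\ge\|Y\|_r/2)\ge e^{-C_1r}$ for $r\ge1$, with $C_1\ge1$ absolute. Take $r=\max\{1,p/C_1\}$ and use (T5) again to get
$$\mathbb P(|Y|\ge c_1\|Y\|_p)\ge c_1e^{-p}.\tag{11}$$
Hence $c_1\|Y\|_p\le\max_\pm Q_{\pm\theta}(p+C)\le(1+C)\max_\pm h_p(\pm\theta)$. This is the first claim.

Now let $p=p(N,\ell,q)$, $Y_i=\langle X_i,\theta\rangle$ and $h=h_{K_{N,\ell,q}}(\theta)$.

If $q\le\log(eN)$, then $p=\max\{q,\log(eN/\ell)\}$ and $h\le(\ell^{-1}\sum_{i\le N}|Y_i|^p)^{1/p}$. So $\mathbb Eh\le(N/\ell)^{1/p}\|Y\|_p\le e\|Y\|_p$. Otherwise $p=\log(eN)$, and $\mathbb Eh\le\mathbb E\max_i|Y_i|\le N^{1/p}\|Y\|_p\le e\|Y\|_p$.

For the lower bound, let $S=\#\{i:|Y_i|\ge c_1\|Y\|_p\}$. By (11), $S$ is binomial with mean $m\ge c_1Ne^{-p}\ge c_1/e$. By Paley–Zygmund, $S\ge m/2$ with probability at least $c$. On this event,
$$h\ge c_1\|Y\|_p\min\{1,m/(2\ell)\}^{1/q}.$$
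If $q\ge p$, then $m/\ell\ge c_1e^{-q}$. If $q<p$, then $p\le\log(eN/\ell)$, so $m/\ell\ge c_1/e$. In both cases the last factor is at least $c$. ∎

*Proof of Theorem 1.* By Lemma 8, it suffices to treat $w(Z_p)$, and $w(Z_p)\le Cw(\mathcal B_p)$. For $n\ge n_0(1/16)$, apply Theorem 3(a) with $\alpha=1/16$ and $t=\min\{p/n,1/(8\log n)\}$. It gives
$$w(\mathcal B_p)\le\frac{Cp}{\sqrt{tn}}\le C\Big(\sqrt p+p\sqrt{\frac{\log n}n}\Big).\tag{12}$$
For smaller $n$, the final bound in (12) follows from $h_p\le Cp$ on the sphere. The lower bound follows from (T2) and the monotonicity of $Z_p$ in $p$.

It remains to check sharpness. For the uniform measure on the ball of radius $\sqrt{n+2}$, the marginals are subgaussian and bounded by $\sqrt{n+2}$. Hence $w(Z_p)\le C\sqrt{\min\{p,n\}}$.

If $X=(E_i-1)_{i\le n}$ with independent standard exponentials $E_i$, Jensen's inequality gives
$$\|\langle X,\theta\rangle\|_p\ge\|\theta\|_\infty\|E_1-1\|_p\ge cp\|\theta\|_\infty.$$
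So $w(Z_p)\ge cp\sqrt{\log n/n}$. Together with the general lower bound, this matches the upper bound. Taking $\ell=1$ shows that (1) fails when $\log N/(n/\log n)\to\infty$. ∎

## 6. Proof of Theorem 2

### Part (a)

Write $g=(g_i)_{i\le N}$, and let $\epsilon_i$ be independent random signs. For any norm on $\mathbb R^N$, Jensen's inequality gives
$$\max_i\|e_i\|\le\mathbb E\|(\epsilon_i)_{i\le N}\|\le\sqrt{\pi/2}\ \mathbb E\|g\|.\tag{13}$$
So the ratio in the theorem is at most $CN$, and we may assume that $n$ is large in terms of $\alpha$.

Put $P=\log N+3\log n$. Then $P\le\alpha'n/\log n$, where $\alpha'=(\alpha+1/8)/2<1/8$. Let $Q_0$ be defined like $Q_\theta$, for a standard Gaussian variable. Lemma 7, applied to the Gaussian measure, gives $|Q_0(u)-\sqrt{2u}|\le C$ for $u\ge\log2$. Set
$$\delta(\theta)=\sup_{\log2\le u\le P}\frac{|Q_\theta(u)-Q_0(u)|}{\sqrt u}.$$
We claim that
$$\int\delta\,d\sigma\le C_\alpha(P/n)^c.\tag{14}$$
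Let $u_0=n^{c_0/2}$, with $c_0$ from (T6).

*The range $u\le u_0$.* Let $\theta$ lie outside the exceptional set of (T6). By (T5), $\mathbb P(Y\ge n^{c_0})\le C\exp(-cn^{c_0})$. Integrating the density estimate therefore gives
$$\mathbb P(Y\ge Q_0(u))=e^{-u}(1+O(n^{-c_0})),\qquad 1/2\le u\le u_0+1.$$
Thus, for $\log2\le u\le u_0$, the value $Q_\theta(u)$ lies between $Q_0(u-Cn^{-c_0})$ and $Q_0(u+Cn^{-c_0})$. The concave increasing function $Q_0$ is Lipschitz on $[1/2,\infty)$, so $|Q_\theta(u)-Q_0(u)|\le Cn^{-c_0}$.

On the exceptional set, use the bound $|Q_\theta(u)|\le Cu$, which holds for $u\ge\log2$ by (T5) and Markov's inequality. Altogether, this range contributes at most $Cn^{-c_0}$ to (14).

*The range $u_0\le u\le P$, if nonempty.* By Lemma 7 and Theorem 3(b),
$$\int\frac{|Q_\theta(u)-\sqrt{2u}|}{\sqrt u}\,d\sigma\le C_\alpha\big((u/n)^{1/3}+u^{-1/2}\big),\qquad u_0/2\le u\le P.$$
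Let $0<\kappa\le1$, and sum this bound over the points $P(1+\kappa)^{-j}$, $j\ge0$, that are at least $u_0/2$. Between consecutive points, use the monotonicity of $Q_\theta$. This range then contributes at most
$$C\kappa+C_\alpha\kappa^{-1}\big((P/n)^{1/3}+u_0^{-1/2}\big).$$
Choosing $\kappa^2=(P/n)^{1/3}+u_0^{-1/2}$ proves (14).

*Coupling.* Fix $\theta$, and let $\psi$ be the increasing map for which $\psi(g_1)$ has the law of $Y$. Then $\psi(\pm Q_0(u))=\pm Q_{\pm\theta}(u)$. With $\bar\delta=\delta(\theta)+\delta(-\theta)$, it follows that
$$|\psi(x)-x|\le C\bar\delta\,(1+|x|)\qquad\text{for }|x|\le Q_0(P).$$
The variables $\Delta_i=\psi(g_i)-g_i$ are independent and centered. By Hölder's inequality and (T5),
$$\mathbb E|\Delta_1|\mathbf 1_{\{|g_1|>Q_0(P)\}}\le\|\Delta_1\|_P\,(2e^{-P})^{1-1/P}\le CPe^{-P}.$$
Symmetrization, the contraction principle and (13) now give, for every norm,
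$$\begin{aligned}\big|\mathbb E\|(\psi(g_i))\|-\mathbb E\|g\|\big|&\le2\,\mathbb E\|(\epsilon_i\Delta_i)\|\\&\le C\bar\delta\ \mathbb E\|(\epsilon_i(1+|g_i|))\|+CNPe^{-P}\max_i\|e_i\|\\&\le C(\bar\delta+n^{-2})\,\mathbb E\|g\|.\end{aligned}$$
The quantity $\bar\delta$ does not depend on the norm. Integrate in $\theta$, and use (14) together with $P/n\le C(\log(eN)/n)^{1/2}$. This proves the main estimate. Formula (3) is the special case of the norm that defines $K_{N,\ell,q}$. ∎

### Part (b)

For the exponential product,
$$\Lambda^*(z)=\sum_i\big(z_i-\log(1+z_i)\big),\qquad z\in(-1,\infty)^n.$$
Put $\lambda=\sqrt{n/(2\log n)}$, $u=\log(N/n)$, and $r=u-1-\log u=(2\alpha+o(1))\lambda^2$.

For each $\theta$, with probability at least $1-e^{-n}$, some $\langle X_i,\theta\rangle$ is at least $Q_\theta(u)$. By Lemma 7,
$$\mathbb E\,w(K_{N,1,1})\ge(1-e^{-n})\,w(\mathcal B_r).$$

Write $\theta=G/|G|$. On a set of $\sigma$-measure $1-o(1)$, both $\lambda\max_i\theta_i$ and $\lambda\|\theta\|_\infty$ equal $1+o(1)$, and $\sum_i|\theta_i|^3\le C/\sqrt n$. Fix $0<b<1$. For $\theta$ in this set, Taylor's formula gives
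$$\Lambda^*(b\lambda\theta)=\tfrac12b^2\lambda^2+O_b(\lambda^3/\sqrt n)=(\tfrac12b^2+o(1))\lambda^2<r.$$
Add $r-\Lambda^*(b\lambda\theta)$ to the largest coordinate of $b\lambda\theta$. The partial derivatives of $\Lambda^*$ are at most $1$, so the resulting point lies in $\mathcal B_r$. Hence
$$h_r(\theta)\ge\big(b+2\alpha-\tfrac12b^2-o(1)\big)\lambda.$$
Since $h_r\ge0$ everywhere, letting $n\to\infty$ and then $b\to1$ gives $\liminf w(\mathcal B_r)/\lambda\ge2\alpha+\frac12$.

On the other hand, $\mathbb E\max_{i\le N}|g_i|\sim\sqrt{2\log N}\sim2\sqrt\alpha\,\lambda$. Dividing proves (b). ∎

## 7. Two consequences

**Cone measures.** Suppose that $\mu$ is uniform on a convex body $K$. Then $X_i=R_iU_i$, where $U_i$ has the cone probability measure on $\partial K$, and $R_i\in[0,1]$ is independent of $U_i$ with mean $n/(n+1)$.

Let $K'_{N,\ell,q}$ be the set generated by the $U_i$. Jensen's inequality and monotonicity give
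$$\frac n{n+1}\,\mathbb E\,w(K'_{N,\ell,q})\le\mathbb E\,w(K_{N,\ell,q})\le\mathbb E\,w(K'_{N,\ell,q}).$$
So the bounds of Theorem 1 and formula (3) hold for the cone measure of every such body.

The unit ball of $\ell_r^n$ becomes isotropic after dilation by a factor $\approx n^{1/r}$. For points drawn from its cone measure, the expected mean width is therefore $\approx n^{-1/r}\sqrt{p(N,\ell,q)}$ for all $N\le e^{n/\log n}$. This extends the second main theorem of [AP], which required $N\le e^{\sqrt n}$.

**A Bernstein inequality for typical marginals.** For $\theta$ in a set of measure at least $1-1/n$,
$$\mathbb P(|\langle X,\theta\rangle|\ge x)\le2\exp\Big(-c\min\Big\{x^2,\ x\sqrt{n/\log n}\Big\}\Big)\qquad\text{for all }x>0.$$

To see this, recall that $h_p$ is $Cp$-Lipschitz. By (12) and concentration on the sphere,
$$h_p(\pm\theta)\le C\big(\sqrt p+p\sqrt{\log n/n}\big)$$
outside a set of measure $n^{-2}$. Take a union bound over $p=1,\dots,n$. The estimate extends to all $p\ge1$ by monotonicity and by $h_p\le(p/n)h_n$ for $p\ge n$. Lemma 7 converts it into the tail bound.
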